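\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}
\usepackage[british]{babel}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

\def \PP {\mathfrak{P}}
\def \V {\mathcal{V}}
\def \OO {\mathcal{O}}
\def \W {\mathcal{W}}
\def \Up {\Upsilon}
\def \la {\langle}
\def \ra {\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\title{Four dimensional $\PP$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A $\PP$-space is a Riemannian manifold whose Jacobi operators are diagonalised,
along every geodesic, by a parallel frame. Berndt and Vanhecke introduced this
generalisation of local symmetry in 1992 and classified it up to dimension $3$.
We obtain the classification in dimension $4$. Besides products, warped products
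and Levi-Civita metrics there is exactly one further family, the quotients of five
dimensional space forms by a Killing field. We deduce that a compact $\PP$-space of
dimension $4$ and non-zero signature is a complex space form.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $(M^n,g)$ be a Riemannian manifold with curvature tensor $R$. The Jacobi
operator of a tangent vector $x$ is the symmetric endomorphism
$$K_x=R(\cdot,x)x$$
of $x^{\perp}$. The metric is locally symmetric exactly when, along every geodesic,
these operators have constant eigenvalues and admit a parallel frame of
eigenvectors. Berndt and Vanhecke \cite{BV} proposed to study the two requirements
separately, and called $(M,g)$ a {\em $\PP$-space} if the second one holds. On such
a manifold the Jacobi equation splits, in a parallel frame, into scalar equations.

Every surface is a $\PP$-space. The three dimensional ones are determined in
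\cite{BV}, on a dense open set. In higher dimensions the classification problem has,
to our knowledge, been treated only under additional hypotheses, for instance for
special homogeneous spaces \cite{BTV}. The closest result is that of Ivanov and
Petrova \cite{IP}, who describe the four dimensional $\PP$-spaces whose Weyl tensor
$W$ vanishes. Here we solve the problem in dimension $4$ with no assumption on the
curvature.

\begin{teo}\label{Main1}
Let $(M^4,g)$ be a smooth $\PP$-space. Near each point of a dense open subset, $g$
is isometric to one of the following:
\begin{itemize}
\item[(i)] a product of two surfaces;
\item[(ii)] $dt^2+f(t)^2h$, where $h$ is a three dimensional $\PP$-space;
\item[(iii)] $|\varphi_1-\varphi_2|\big(|\varphi_1|\,dx_1^2+|\varphi_2|\,dx_2^2\big)
+|\varphi_1\varphi_2|\,h$, where $h$ is any metric on a surface;
\item[(iv)] $\sum_{i=1}^4\prod_{j\neq i}|\varphi_i-\varphi_j|\,dx_i^2$;
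\item[(v)] the local quotient of a five dimensional space of constant curvature by a
nowhere zero Killing field, where either that space is Riemannian, or it is
Lorentzian and the field is timelike.
\end{itemize}
In (iii) and (iv) each $\varphi_i$ is an arbitrary function of $x_i$, subject to the
metric being non-degenerate. Conversely, all these metrics are $\PP$-spaces.
\end{teo}

The metrics (i)--(iv) occur in Levi-Civita's description of geodesically equivalent
metrics \cite{LC}, and they satisfy $|W^+|=|W^-|$. A general member of (v) does not
satisfy this equality. The family (v) consists of deformations of the complex
projective and hyperbolic planes and of their degenerations. We have not met it in
the literature on $\PP$-spaces. It accounts for the following global result, which
may be compared with Bourguignon's theorem on harmonic curvature \cite{bou}.

\begin{teo}\label{Main2}
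Let $(M^4,g)$ be a compact, connected, oriented $\PP$-space. If $|W^+|\neq|W^-|$ at
some point, in particular if $M$ has non-zero signature, then $(M,g)$ is locally
homothetic to $\mathbb{C}P^2$ or to $\mathbb{C}H^2$.
\end{teo}

Our method has parallels in the work of Gover and Nagy \cite{GN} on conformal $C$-spaces.
They differentiate an eigenvector relation for $W^+$ and use the Bianchi identity to
show that a degeneracy of the spectrum forces the structure defined by the
eigenvector to be integrable \cite[Proposition 4.1]{GN}. From this they derive that
a certain $1$-form is closed, and they pass to compact manifolds by unique
continuation. We take similar steps with the eigenframes of $K_x$ on the tangent bundle.
No degeneracy is assumed in our problem. It is found instead at the complex vectors
$x$ where two eigenvalues of $K_x$ meet. Either the eigenframe is integrable, or the
geodesic flow preserves this locus, and the second possibility turns out to be very
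rigid.

The paper is arranged as follows. Section 2 contains the structure equations of an
eigenframe and the examples. Section 3 collects the algebraic facts we need. In
section 4 we prove that the eigenframe is integrable whenever the spectrum is
generically simple. Theorem \ref{Main1} is proved in section 5 and Theorem
\ref{Main2} in section 6.

\section{$\PP$-spaces and related structures}
We put $R(a,b)=[\nabla_a,\nabla_b]-\nabla_{[a,b]}$ and
$R(a,b,c,d)=\la R(a,b)c,d\ra$. The metric identifies vectors with $1$-forms and
$2$-tensors with endomorphisms, so that $F(x,y)=\la Fx,y\ra$. We write
$a\odot b=a\otimes b+b\otimes a$. If $L$ is symmetric, $L_x$ denotes its compression
to $x^{\perp}$.

For a tensor valued function $f$ on $TM$, let $V_yf$ and $H_yf$ be its vertical and
horizontal derivatives in the direction $y$. Then $f'=H_xf$ is the covariant
derivative along the geodesic flow. If $y=y(x)$ satisfies $y'=0$, the usual
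commutation rules read
\begin{equation}\label{comm}
(V_yf)'=V_y(f')-H_yf,\qquad (H_yf)'=H_y(f')+V_{K_xy}f+R(x,y)\cdot f .
\end{equation}
The $\PP$-property says that the Jacobi operators along a geodesic, identified by
parallel transport, commute with one another. It is therefore enough to check it on a
dense set of geodesics. It implies that $K,K',K'',\dots$ commute pairwise, and that
the eigenspaces of $K$ are parallel wherever their dimensions are locally constant.

\subsection{The structure equations}
Let $(M^4,g)$ be a $\PP$-space. Near a vector $x\neq0$ at which the multiplicities
of $K$ are locally constant, choose an orthonormal frame $y_1,y_2,y_3$ of
$x^{\perp}$ with $Ky_k=\lambda_ky_k$ and $y_k'=0$. Write $V_k=V_{y_k}$ and
$H_k=H_{y_k}$. For a cyclic permutation $(k,i,j)$ of $(1,2,3)$ set
$$d_k=\lambda_i-\lambda_j,\qquad \gamma_k=\la V_ky_i,y_j\ra,\qquad
b_k=R(x,y_k,y_i,y_j).$$
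The first Bianchi identity gives $b_1+b_2+b_3=0$.

\begin{lema}\label{str} The following hold:
\begin{itemize}
\item[(i)] $d_k\gamma_k=b_i-b_j$, and hence $\sum_kd_k\gamma_k=0$;
\item[(ii)] $E=4d_k\gamma_k'+d_k'\gamma_k$ does not depend on $k$;
\item[(iii)] $\gamma_k''+\lambda_k\gamma_k=-b_k$;
\item[(iv)] for any $i\neq j$, with $\gamma_{ij}=\la V_jy_i,y_j\ra$,
$$V_j\lambda_j=0,\quad V_i\lambda_j=-2(\lambda_i-\lambda_j)\gamma_{ij},\quad
H_i\lambda_j=(V_i\lambda_j)'+(\lambda_i-\lambda_j)'\gamma_{ij}.$$
\end{itemize}
\end{lema}
\begin{proof}
By \eqref{comm} we have $H_ly_i=-(V_ly_i)'$. Differentiating $R(y_i,x,x,y_j)=0$,
$i\neq j$, vertically and horizontally along $y_l$ therefore gives
\begin{align}
R(y_i,y_l,x,y_j)+R(y_i,x,y_l,y_j)&=(\lambda_i-\lambda_j)\la V_ly_i,y_j\ra,\label{dv}\\
(\nabla_{y_l}R)(y_i,x,x,y_j)&=-(\lambda_i-\lambda_j)\la V_ly_i,y_j\ra'.\label{dh}
\end{align}
(i) This is \eqref{dv} for $l=k$.\\
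(ii) Apply the second Bianchi identity to $y_k,y_i,x$, with last arguments $x,y_j$.
By \eqref{dh} it becomes $b_j'=d_k\gamma_k'-d_i\gamma_i'$. On the other hand
$3b_j=d_i\gamma_i-d_k\gamma_k$ by (i). Differentiate this and compare.\\
(iii) Use the second formula in \eqref{comm} with $f=y_i$ and $y=y_k$.\\
(iv) We have $V_l\lambda_j=2R(y_j,y_l,x,y_j)$, while \eqref{dv} gives
$R(y_i,y_j,x,y_j)=(\lambda_i-\lambda_j)\gamma_{ij}$. This proves the first two
formulas. The second Bianchi identity gives
$$H_i\lambda_j=(\nabla_{y_j}R)(y_i,x,x,y_j)-R(y_i,y_j,x,y_j)',$$
and the third formula follows from \eqref{dh}.
\end{proof}

\subsection{The examples}
\begin{lema}\label{warp} The following hold:
\begin{itemize}
\item[(i)] a warped product $B\times_fN$ is a $\PP$-space if $N$ and
$B\times_f\mathbb{R}$ are, and locally the converse is true;
\item[(ii)] let $\V$ be a distribution of rank $2$ or $3$ on $M^4$. Suppose that,
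for $x$ in a dense open subset of $TM$, the space $\V\cap x^{\perp}$ is
$K_x$-invariant and parallel along the geodesic flow. Then $M$ is locally a warped
product with fibres tangent to $\V$.
\end{itemize}
\end{lema}
\begin{proof}
(i) A generic geodesic projects to a reparametrised geodesic of $N$, and so lies in
a totally geodesic copy of $B\times_f\mathbb{R}$. Its normal bundle is the sum of
its normal bundle in that copy and of $TN\cap x^{\perp}$. Both summands are parallel
and $K$-invariant. On the second one, parallel transport is that of $N$ up to scale,
and $K$ is the Jacobi operator of $N$ plus a scalar.\\
(ii) For $y$ in $\V$ let $S(x,y)$ be the $\V^{\perp}$-component of $\nabla_xy$. It
vanishes whenever $x\perp y$, so $S(x,y)=\la x,y\ra n$ for a section $n$ of
$\V^{\perp}$. Thus $\V^{\perp}$ is totally geodesic and $\V$ is totally umbilic. For
orthonormal $x,y$ in $\V$, the Codazzi equation identifies the
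$\V^{\perp}$-component of $K_xy$ with $\nabla^{\perp}_yn$, which therefore vanishes.
These conditions characterise warped products \cite{hie}.
\end{proof}

We shall use Levi-Civita's theorem \cite{LC,BM} in the following form. Suppose that
a symmetric tensor $L$ satisfies
\begin{equation}\label{LC}
\nabla_xL=x\odot\ell
\end{equation}
for some vector field $\ell$, and that its eigenvalues have multiplicities
$(1,1,2)$ or $(1,1,1,1)$. Then $g$ is locally of type (iii) or (iv) of Theorem
\ref{Main1}, respectively. Conversely, these metrics carry such a tensor.

A metric of signature $(5,0)$ or $(4,1)$ with a Killing field as in (v) is locally
$$\tilde g=g+\varepsilon u^2\theta^2,\qquad \theta=dz+\theta_0,\qquad
\varepsilon=\pm1,$$
where $u>0$ and $\theta_0$ live on the quotient. Put
$F=\frac{\sqrt3}{2}u\,d\theta$, $\Up=-du/u$ and $e=\partial_z/u$. For horizontal
vectors the standard submersion formulas \cite{ON} read
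\begin{align*}
\tilde R(y,x,x,y)&=R(y,x,x,y)-\varepsilon F(x,y)^2,\\
\tilde R(e,x,x,e)&=\tfrac13|Fx|^2-\varepsilon u^{-1}(\nabla^2u)(x,x),\\
\pm\sqrt3\,\tilde R(a,b,c,e)&=(\nabla_cF)(a,b)-\Up(c)F(a,b)-\Up(a)F(c,b)-\Up(b)F(a,c).
\end{align*}
Hence $\tilde g$ has constant curvature $\kappa$ if and only if
\begin{align}
K_x&=\kappa|x|^2+\varepsilon\,Fx\otimes Fx,\label{q1}\\
(\nabla_cF)(a,b)&=\Up(c)F(a,b)+\Up(a)F(c,b)+\Up(b)F(a,c),\label{q2}\\
(\nabla^2u)(x,x)&=u\big(\tfrac{\varepsilon}{3}|Fx|^2-\kappa|x|^2\big).\label{q3}
\end{align}
Equation \eqref{q2} implies that $F/u$ is closed. So every solution of
\eqref{q1}--\eqref{q3}, with $\kappa$ constant and $\Up=-du/u$, arises locally from
such a metric $\tilde g$.

\begin{pro}\label{conv}
The metrics listed in Theorem \ref{Main1} are $\PP$-spaces.
\end{pro}
\begin{proof}
For (i) and (ii) use Lemma \ref{warp}, (i).

For (iii) and (iv), equation \eqref{LC} shows that $L_x$ is parallel along
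geodesics. Its spectrum is simple for generic $x$, so it suffices to check that it
commutes with $K_x$. We have $\ell=\frac12d\tr L$ and
$R(a,b)\cdot L=b\odot\nabla_a\ell-a\odot\nabla_b\ell$. Let $y,z\perp x$. Evaluating
$R(y,z)\cdot L$ on $(x,x)$ gives $R(y,z,x,Lx)=0$, so $R(x,y,z,Lx)$ is symmetric in
$y,z$. Evaluating $R(x,y)\cdot L$ on $(x,z)$ shows that $L(K_xy,z)-R(x,y,z,Lx)$ is
symmetric too. Hence $[L_x,K_x]=0$.

For (v), equation \eqref{q2} gives $(Fx)'=2\Up(x)Fx$. Along a geodesic, $Fx$ thus
vanishes identically or spans a parallel line, and we conclude by \eqref{q1}.
\end{proof}

\begin{rema}\label{weyl}
The metrics (i)--(iv) admit orthonormal frames $\{e_i\}$ for which the $e_i\wedge e_j$
diagonalise the curvature operator, so they have $|W^+|=|W^-|$. If \eqref{q1} holds,
then $W^{\pm}$ is the trace-free part of $\varepsilon F^{\pm}\otimes F^{\pm}$, whence
\begin{equation}\label{pont}
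|W^+|^2-|W^-|^2=\tfrac43|F|^2\Pf F .
\end{equation}
\end{rema}

\section{Algebraic degeneracies of the Jacobi operator}
In this section $R$ is an algebraic curvature tensor on Euclidean $\mathbb{R}^4$.
Let $K_x^0$ be the trace-free part of $K_x$ on $x^{\perp}$. The functions
$$I_2=\tr(K^0_x)^2,\qquad I_3=\tr(K^0_x)^3,\qquad
\Delta=d_1^2d_2^2d_3^2=\tfrac12(I_2^3-6I_3^2)$$
are homogeneous polynomials in $x$, of degrees $4$, $6$ and $12$.

\subsection{Proportional eigenvalues}
\begin{lema}\label{plane}
If $K^0_x=0$ for all $x$ in a hyperplane, then $R$ has constant curvature.
\end{lema}
\begin{proof}
All $2$-planes through a given vector of the hyperplane have the same curvature. This
value does not depend on the vector, since two such vectors lie in a common
$2$-plane. Finally, every $2$-plane meets the hyperplane.
\end{proof}

\begin{lema}\label{prop}
Suppose that $R$ does not have constant curvature, and that $K^0_x$ has eigenvalues
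$c_kA(x)$, $k=1,2,3$, for constants $c_k$ and a quadratic form $A$. Then one of the
following holds:
\begin{itemize}
\item[(i)] the $c_k$ are distinct and the eigenvalues of $K_x$ are constant on the
unit sphere;
\item[(ii)] two of the $c_k$ coincide, and $K_x$ has the form \eqref{q1} for some
$2$-form $F\neq0$;
\item[(iii)] two of the $c_k$ coincide, and there is a unit vector $\nu$ such that
$\nu^{\perp}\cap x^{\perp}$ is an eigenspace of $K_x$ for generic $x$.
\end{itemize}
The hypothesis on the eigenvalues is satisfied if $\Delta\equiv0$.
\end{lema}
\begin{proof}
If $\Delta\equiv0$, unique factorisation gives $I_2=6A^2$ and $I_3=6A^3$ for a
quadratic form $A$. This proves the last claim.

Under the hypothesis, the eigenvalues $\lambda_k$ of $K_x$ are quadratic forms. For
a complex null vector $x\neq0$, the map $R(\cdot,x)x$ is zero on $\mathbb{C}x$ and on
$\mathbb{C}^4/x^{\perp}$. So $\lambda_1\lambda_2\lambda_3$ is divisible by the
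irreducible polynomial $|x|^2$, and one $\lambda_k$ is a multiple of $|x|^2$. After
subtracting a tensor of constant curvature, the eigenvalues are $0,a_1A,a_2A$ for
constants $a_1,a_2$.

If $a_1a_2=0$, then $R(\cdot,x)x$ is a symmetric matrix of quadratic forms of rank
one. It equals $\varepsilon\,v\otimes v$ for a polynomial $\varepsilon$ and a
polynomial vector $v$ with $\la v,x\ra=0$. Thus $v=Fx$ with $F$ skew and
$\varepsilon$ is constant, which is (ii). If $A$ is a multiple of $|x|^2$, we are in
case (i) when $0,a_1,a_2$ are distinct. Otherwise a further subtraction reduces the
rank to one.

Assume finally that $a_1a_2\neq0$ and that $A$, viewed as an endomorphism, is not
scalar. Each eigenvalue has zero derivative along its own eigenvectors, as in Lemma
\ref{str}, (iv). Hence $Ax$ is orthogonal to the image of $K_x$, that is
$R(Ax,x)x=0$ for all $x$. Let $e,e'$ be eigenvectors of $A$ with different
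eigenvalues. Taking $x=e+se'$ and letting $s\to0$ gives $K_ee'=0$. If $Ae\neq0$, the
kernel of $K_e$ on $e^{\perp}$ is a line. So every non-zero eigenvalue of $A$ has
multiplicity $3$, and $A$ is a multiple of $|x|^2-\la x,\nu\ra^2$ for a unit vector
$\nu$. For $x\perp\nu$ we have $K_x\nu=0$, so the restriction of $R$ to the
$3$-space $\nu^{\perp}$ has Jacobi eigenvalues $a_1A,a_2A$. This restriction is
Einstein, hence of constant curvature, and so $a_1=a_2$. For generic $x$ the kernel of
$K_x$ is spanned by the projection of $\nu$ to $x^{\perp}$, which gives (iii).
\end{proof}

\subsection{Integrable curvature tensors}
For an orthonormal basis $\{e_a\}$ and $m=1,2$ define the polynomials
$$N_m(x)=\tfrac12\sum_{a,b,c}R(x,K_x^me_a,e_b,e_c)\det(x,e_a,e_b,e_c).$$
In an eigenframe $N_m=\pm|x|\sum_k\lambda_k^mb_k$. We call $R$ {\em integrable} if
$N_1\equiv N_2\equiv0$. Where $\Delta(x)\neq0$, the vanishing of $N_1$ and $N_2$ is
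equivalent to that of all $b_k$, and hence of all $\gamma_k$. The eigenvector fields
of $K$ on the unit sphere are then hypersurface orthogonal, since for $y_k$ the
obstruction to this is $\gamma_i+\gamma_j$.

The field $x\mapsto K_x$ is a Killing tensor on $S^3$. A Killing tensor with simple
eigenvalues and hypersurface orthogonal eigenvectors is diagonal in a system of
orthogonal separable coordinates, and there are six types of these on $S^3$
\cite{eis,KM,sch}. In each of them the coordinate directions diagonalise $L_x$ for a
constant non-scalar symmetric matrix $L$; see also \cite{RM}. The multiplicities of
$L$ are $(1,1,1,1)$ for ellipsoidal coordinates, $(1,1,2)$ for the two rotational
types, $(1,3)$ for the sphero-conical and spherical types and $(2,2)$ for the
cylindrical type. Since $[L_x,K_x]=0$ is an algebraic condition on $x$, this
classical result can be stated as follows.

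\begin{teo}\label{eis}\cite{eis,KM}
If $R$ is integrable and $\Delta\not\equiv0$, there is a non-scalar symmetric $L$
with $[L_x,K_x]=0$ for all $x\neq0$.
\end{teo}

\section{Integrability of the eigenframe}
From now on $(M^4,g)$ is a $\PP$-space. We shall freely replace a non-empty open set
by a smaller one. In an orthonormal frame, $R$ is a smooth map into a vector space.
After shrinking, it takes its values in a single stratum of any given finite
semialgebraic stratification of that space. Consequently objects chosen
semialgebraically in terms of $R$ may be assumed smooth \cite{BCR}. This applies to
the tensors $F,\nu,L$ of section 3. It also applies to the irreducible complex
factors of $\Delta,I_2,I_3$, whose multiplicities in these three polynomials we may
take to be constant.

\begin{teo}\label{int}
There is no non-empty open set on which, at every point, $\Delta\not\equiv0$ and $R$
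is not integrable.
\end{teo}

We assume throughout the section that $U$ is such a set. The main step is to show
that the locus where two eigenvalues meet is invariant under the geodesic flow.

\begin{lema}\label{cross}
At every point of $U$, each irreducible factor $\rho$ of $\Delta$ divides $\rho'$.
\end{lema}
\begin{proof}
Suppose that this fails at $p$. Then $\rho$ is not a multiple of $|x|^2$. Choose a
complex vector $x_0$ at $p$ with $\rho(x_0)=0$, at which $\rho'$, $|x|^2$, the
vertical differential of $\rho$ and the other factors of $\Delta$ are all non-zero.
Let $\OO$ be the ring of complex formal power series in $x-x_0$ and in local
coordinates centred at $p$. Taking Taylor series, we regard functions on $TU$ which
are polynomial in $x$ as elements of $\OO$. The ring $\OO$ is factorial, $\rho$ is
prime in it, $\rho'$ is a unit, and $\Delta$ is a unit times $\rho^m$ for some
$m\ge1$.

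We first construct an eigenframe over $\OO$. The matrices $K^{(r)}(x_0)$, $r\ge0$,
commute on $x_0^{\perp}$, so they are simultaneously triangular. The discriminant of
the series $\sum_r K^{(r)}(x_0)s^r/r!$ is $\sum_r\Delta^{(r)}(x_0)s^r/r!$, which is
non-zero because $\Delta^{(m)}(x_0)\neq0$. Hence some finite combination
$T=\sum c_rK^{(r)}$ with constant coefficients has simple spectrum at $x_0$. By
Hensel's lemma $T$ has an orthonormal eigenframe $y_1,y_2,y_3$ over $\OO$. As $T$
commutes with $K$ and $T'$, this frame diagonalises $K$ and satisfies $y_k'=0$. The
proof of Lemma \ref{str} is valid for it.

Each $d_k$ is a unit times $\rho^{n_k}$, and we may assume that $n_3>0$. By Lemma
\ref{str}, (iv), both $V_1d_3$ and $V_2d_3$ are divisible by $d_3$. Therefore $\rho$
divides $V_1\rho$ and $V_2\rho$. It also divides $V_x\rho$, by homogeneity. Since the
vertical differential of $\rho$ is non-zero at $x_0$, it follows that $V_3\rho$ is a
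unit. The same argument applied to $d_1$ and $d_2$ now shows that $n_1=n_2=0$.

Next, $\rho$ divides $[V_1,V_2]\rho$, and the $y_3$-component of $V_1y_2-V_2y_1$ is
$\gamma_1+\gamma_2$. So $\rho$ divides $\gamma_1+\gamma_2$. Modulo $\rho$ we have
$d_2=-d_1$ and $d_3=0$, so Lemma \ref{str}, (i) shows that $\rho$ divides
$\gamma_1-\gamma_2$. Hence $\rho$ divides $\gamma_1$ and $\gamma_2$.

Suppose that $\gamma_k\neq0$ for some $k$, and let $r_k$ be its order in $\rho$. In
all cases $n_k+r_k\ge1$, and the function $E$ of Lemma \ref{str}, (ii) satisfies
$$\frac{\rho E}{\rho'}\equiv(4r_k+n_k)\,d_k\gamma_k \pmod{\rho^{\,n_k+r_k+1}}.$$
In particular $E\neq0$. So no $\gamma_k$ vanishes, and the congruence holds for every
$k$. The three products $d_k\gamma_k$ then have the same order, and their leading
terms are positive rational multiples of one another. This contradicts
$\sum d_k\gamma_k=0$.

Thus all $\gamma_k$ vanish, and so do all $b_k$. It follows that $N_1=N_2=0$ in
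$\OO$, so $R$ is integrable at $p$, contrary to our assumption.
\end{proof}

\begin{lema}\label{oss}
The hypothesis of Lemma \ref{prop} cannot hold at every point of a non-empty open
subset of $U$.
\end{lema}
\begin{proof}
Since $\Delta\not\equiv0$, we would be in case (i) of that lemma, so $g$ would be
pointwise Osserman. A four dimensional pointwise Osserman metric is Einstein and,
locally, has $W^-=0$ for a suitable orientation \cite{GSV}. For unit $x$, the map
$J\mapsto Jx$ from $\Lambda^+$ to $x^{\perp}$ then identifies $K_x$ with
$\frac12W^++\frac{s}{12}$, where $s$ is the scalar curvature. Hence $W^+$ has simple
spectrum and commutes with every $\nabla_xW^+$. Its unit eigenforms are then
parallel, so $\Lambda^+$ is flat and $W^+=0$, which is absurd.
\end{proof}

\begin{lema}\label{rec}
There are $1$-forms $\Up$ and $\beta$ on $U$ such that
\begin{equation}\label{recur}
K_x'=4\Up(x)K_x+\beta(x)|x|^2 \quad\text{on } x^{\perp}.
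\end{equation}
\end{lema}
\begin{proof}
By Lemma \ref{cross} we have $\Delta'=24\Up(x)\Delta$ for a real $1$-form $\Up$. Put
$P=I_2'-8\Up(x)I_2$ and $Q=I_3'-12\Up(x)I_3$. Then $I_2^2P=4I_3Q$.

Suppose that $P\not\equiv0$ at some point, and hence on an open set. At a point of
this set write
$$\frac{P}{I_3}=\frac{4Q}{I_2^2}=\frac{C}{A}$$
with $A,C$ coprime real homogeneous polynomials. Then $\deg A=\deg C+1\ge1$. Let
$\rho$ be an irreducible factor of $A$ and let $v$ denote the order in $\rho$. As
$\rho$ divides $I_2$ and $I_3$, it divides $\Delta$, and therefore $\rho'$. This
gives $v(P)\ge v(I_2)$ and $v(Q)\ge v(I_3)$, that is
$$v(I_3)-v(A)\ge v(I_2),\qquad 2v(I_2)-v(A)\ge v(I_3).$$
Hence $A^2$ divides $I_2$ and $A^3$ divides $I_3$. If $\deg A=1$, then $K^0$
vanishes on a hyperplane, which Lemma \ref{plane} excludes. So $\deg A=2$, and
$I_2,I_3$ are constant multiples of $A^2,A^3$. This contradicts Lemma \ref{oss}.

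Therefore $P=0$, and then $Q=0$. It follows that $(K^0)'=4\Up(x)K^0$. So on
$x^{\perp}$ the operator $K'-4\Up(x)K$ is multiplication by a cubic polynomial
$c(x)$. On the whole tangent space it equals
$c(x)(\mathrm{Id}-|x|^{-2}x\otimes x)$, and it is polynomial in $x$. Hence $|x|^2$
divides $c(x)$.
\end{proof}

\begin{lema}\label{closed} We have $d\Up=0$.
\end{lema}
\begin{proof}
Let $\xi=x\wedge y$, and regard $R$ as a quadratic form on bivectors. By
\eqref{recur},
$$(\nabla_zR)(\xi,\xi)=4\Up(z)R(\xi,\xi)+\beta(z)|\xi|^2$$
for all $z$ in the plane of $\xi$. Differentiating again and skew-symmetrising,
$$(R(x,y)\cdot R)(\xi,\xi)=4\,d\Up(\xi)R(\xi,\xi)+\omega(\xi)|\xi|^2,
\qquad \omega=d\beta+4\beta\wedge\Up .$$
The left hand side is a multiple of $\la R\xi,[R\xi,\xi]\ra$, so it vanishes.
Suppose that $d\Up\neq0$ at some point. Then $\omega$ vanishes on the decomposable
elements of the hyperplane $\ker d\Up\subset\Lambda^2$. These span the hyperplane,
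since the quadratic form $\xi\wedge\xi$ is indefinite on it. Hence $\omega$ is a
multiple of $d\Up$ and the sectional curvature is constant at that point. This
contradicts $\Delta\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{int}]
We work near a vector at which the $\lambda_k$ are distinct and the $b_k$ are not all
zero. Put
$$q=\Up\otimes\Up-\nabla\Up,\qquad \mu_k=\lambda_k+q(x,x).$$
The tensor $q$ is symmetric by Lemma \ref{closed}. Since $d_k'=4\Up(x)d_k$, summing
Lemma \ref{str}, (ii) over $k$ gives $E=0$. Thus $\gamma_k'=-\Up(x)\gamma_k$ and
$\gamma_k''=q(x,x)\gamma_k$, so $\mu_k\gamma_k=-b_k$ by Lemma \ref{str}, (iii). With
part (i) of that lemma this gives $d_kb_k+\mu_k(b_i-b_j)=0$ for all $k$. Eliminating
$b_j$ from two of these equations yields
$$(\mu_k+\mu_i-\mu_j)b_k+2\mu_kb_i=0,\qquad 2\mu_ib_k+(\mu_k+\mu_i-\mu_j)b_i=0 .$$
The determinant of this system vanishes, which means that
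\begin{equation}\label{conic}
2\mu_k(\mu_i+\mu_j)=\mu_k^2+d_k^2 .
\end{equation}
In particular $\mu_k\neq0$.

Now let $f=\log|d_k|$ and $w=V_kf$, so that $f'=4\Up(x)$. Lemma \ref{str}, (iv) gives
$H_kd_k=(V_kd_k)'-2\Up(x)V_kd_k$, that is $H_kf=w'+2\Up(x)w$. The two formulas
\eqref{comm} then become
$$w'=2\Up(y_k)-\Up(x)w,\qquad w''+\lambda_kw=4\,d\Up(x,y_k)=0 .$$
Differentiating the first one gives $w''=q(x,x)w-2q(x,y_k)$. Since
$V_k\lambda_k=0$, we obtain
$$\mu_kw=2q(x,y_k)=V_k\mu_k .$$
In other words $V_k(d_k/\mu_k)=0$. By \eqref{conic} the point
$[\mu_1:\mu_2:\mu_3]$ is determined by $d_k/\mu_k$, for any one value of $k$. So it
is annihilated by all three $V_k$ and is locally constant on each fibre of $TU$.

Hence the eigenvalues of $K^0_x$ are constant multiples of the quadratic form
$A(x)=\tr K_x+3q(x,x)$. This holds on an open subset of each tangent space. It then
holds on all of it, because $I_2$ and $I_3$ are polynomials. This contradicts Lemma
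\ref{oss}.
\end{proof}

\section{A local classification}
We treat first the two situations which lead to the types (iii)--(v).

\begin{pro}\label{lev}
Let $L$ be a smooth symmetric tensor whose eigenvalues have multiplicities
$(1,1,1,1)$ or $(1,1,2)$. Suppose that for generic $x$ the eigenlines of $L_x$ are
$K_x$-invariant and parallel along the geodesic flow. Then $g$ is locally of type
(iv) or (iii), respectively.
\end{pro}
\begin{proof}
Put $Z_x=\nabla_xL$. By hypothesis and continuity, the compression of $Z_x$ commutes
with $L_x$ for all $x\neq0$. Fix an orthonormal basis with $Le_i=\varphi_ie_i$. For
generic $x\perp e_i$, the vector $e_i$ spans a simple eigenspace of $L_x$. Therefore
$Z_x(e_i,v)=0$ for orthogonal $x,v$ in $e_i^{\perp}$, and so
$Z_x(e_i,v)=\ell_i\la x,v\ra$ on $e_i^{\perp}$ for some number $\ell_i$. With
$\ell=\sum\ell_ie_i$, this says that $Z_x-x\odot\ell$ is diagonal for all $x$. Call
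its entries $z_i(x)$.

Let $x$ be generic in the span of three basis vectors with distinct eigenvalues. On
the $2$-plane orthogonal to $x$ in this span, the compressions of $Z_x-x\odot\ell$
and $L$ commute. So there are numbers $\alpha,\eta$ for which
$Z_x-x\odot\ell-\alpha L-\eta g$ vanishes on that plane. On the span this form is
diagonal and equal to $x\odot v$ for some $v$, hence it is zero. Thus the three
points $(\varphi_i,z_i(x))$ are collinear, and by linearity this holds for all $x$ in
the span.

We claim that all four points are collinear for every $x$. It is enough to check
this for $x=e_k$, where it follows from the triples containing $k$, unless
$\varphi_k$ is a double eigenvalue. If, say, $\varphi_3=\varphi_4$, then $Z_x$ is
scalar on the span of $e_3,e_4$. This gives $\ell_3=\ell_4=0$ and $z_3=z_4$, and the
claim follows again. We conclude that
$$\nabla_xL=\alpha(x)L+\eta(x)g+x\odot\ell$$
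for uniquely determined, hence smooth, $\alpha,\eta$ and $\ell$.

The Ricci identity now reads
$$R(x,y)\cdot L=d\alpha(x,y)L+(d\eta-\alpha\wedge\eta)(x,y)g+y\odot v_x-x\odot v_y,$$
where $v_x=\nabla_x\ell-\alpha(x)\ell$. Let $x$ be generic and let $y,z$ be
orthonormal eigenvectors of $L_x$, with $Lz=\mu z+cx$. Evaluated on $(z,z)$, the
left hand side is $-2c\la K_xy,z\ra=0$. So
$(\mu\,d\alpha+d\eta-\alpha\wedge\eta)(x,y)=0$. For given $y$ there are two distinct
values of $\mu$, and therefore $d\alpha=0$ and $d\eta=\alpha\wedge\eta$. Locally
$\alpha=da$ and $e^{-a}\eta=db$. Then $e^{-a}L-bg$ is a solution of \eqref{LC}, and
Levi-Civita's theorem applies.
\end{proof}

\begin{pro}\label{quot}
Suppose that \eqref{q1} holds on an open set, for a smooth function $\kappa$ and a
smooth non-degenerate $2$-form $F$. Then $\kappa$ is locally constant, and
\eqref{q2}, \eqref{q3} hold with $u=|\Pf F|^{-1/3}$ and $\Up=-du/u$. In particular
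$g$ is locally of type (v).
\end{pro}
\begin{proof}
Take $y_3=Fx/|Fx|$, so that $\lambda_1=\lambda_2=\kappa|x|^2$. Lemma \ref{str}, (iv)
gives $H_1\lambda_2=0$. Hence $d\kappa$ vanishes on every vector orthogonal to $x$
and $Fx$, for every $x$, and so $d\kappa=0$. The tensor $R$ is the sum of the tensor
of constant curvature $\kappa$ and of $\varepsilon R_F$, where
$$3R_F(a,b,c,d)=F(b,c)F(a,d)-F(a,c)F(b,d)-2F(a,b)F(c,d).$$

Since $y_3'=0$, the polynomial vector $F^{-1}(\nabla_xF)x$ is proportional to $x$. So
$(\nabla_xF)x=2\Up(x)Fx$ for a $1$-form $\Up$. It follows that the difference
$D(c,a,b)$ of the two sides of \eqref{q2} is a $3$-form. The contribution of the
right hand side of \eqref{q2} to $(\nabla_eR_F)(a,b,c,d)$ is
\begin{multline*}
2\Up(e)R_F(a,b,c,d)+\Up(a)R_F(e,b,c,d)+\Up(b)R_F(a,e,c,d)\\
+\Up(c)R_F(a,b,e,d)+\Up(d)R_F(a,b,c,e),
\end{multline*}
and this satisfies the second Bianchi identity. So the contribution $S$ of $D$ has
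all the symmetries of $\nabla R$. Moreover $S_e(y,x,x,y)=2F(x,y)D(e,x,y)$, which
vanishes for $e=x$. A tensor with the symmetries of $\nabla R$ such that
$S_x(y,x,x,y)\equiv0$ is zero \cite{VW}. Hence $D=0$, which is \eqref{q2}. This
equation implies $d\Pf F=3(\Pf F)\Up$, that is $\Up=-du/u$.

It remains to prove \eqref{q3}. We have $d_3=0$, so $E=0$, $b_1=b_2$ and
$d_1\gamma_1=3b_1$. Furthermore
$$3b_1=\varepsilon F(y_1,y_2)F(x,y_3)=\pm|x|\Pf F\neq0 .$$
Now $d_1=-\varepsilon|Fx|^2$ satisfies $d_1'=4\Up(x)d_1$, so $E=0$ gives
$\gamma_1'=-\Up(x)\gamma_1$. Thus $\gamma_1$ is a non-zero constant multiple of $u$
along each geodesic. Lemma \ref{str}, (iii) becomes
$u''+\kappa|x|^2u=-\frac13d_1u$, which is \eqref{q3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
By Proposition \ref{conv}, it suffices to show that every non-empty open set contains
a non-empty open subset of one of the five types. Metrics of constant curvature are
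of type (ii). So we may assume that the curvature is nowhere constant, and that
either $\Delta\not\equiv0$ at every point or $\Delta\equiv0$ at every point.

Let $\Delta\not\equiv0$. By Theorem \ref{int} the curvature is integrable on a dense
subset, hence everywhere. Theorem \ref{eis} provides a non-scalar tensor $L$, which
we may take smooth and with constant multiplicities. For generic $x$ the eigenspaces
of $L_x$ are sums of eigenlines of $K_x$, so they are $K_x$-invariant and parallel.
If the multiplicities of $L$ are $(1,1,1,1)$ or $(1,1,2)$, Proposition \ref{lev}
applies. If they are $(1,3)$, Lemma \ref{warp} applied to the three dimensional
eigenspace gives type (ii). If they are $(2,2)$, Lemma \ref{warp}, (ii) applies to
both eigenspaces. Both are then totally geodesic and we obtain type (i).

Let $\Delta\equiv0$. We are in case (ii) or (iii) of Lemma \ref{prop}. In case (iii),
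Lemma \ref{warp} with $\V=\nu^{\perp}$ gives type (ii). In case (ii) we may assume
that $F$ has constant rank. If the rank is $4$, Proposition \ref{quot} gives type
(v).

If $F$ has rank $2$, let $\V$ be its image. Then $\V\cap x^{\perp}=\mathbb{R}Fx$ is
an eigenspace of $K_x$, so $M=B\times_fN$ locally, with $B$ and $N$ surfaces. By
\eqref{q1} and Schur's lemma, $B\times_f\mathbb{R}$ has constant curvature $\kappa$.
Thus $B$ has constant curvature $\kappa$ and $\nabla^2f=-\kappa fg_B$. On $B$ the
system
$$\nabla^2\phi=\psi g_B,\qquad d\psi=-\kappa\,d\phi$$
has a local solution for any values of $\phi,d\phi,\psi$ at a point, and
$\la d\phi,df\ra-\psi f$ is constant for each solution. Choose one with
$d\phi\neq0$ for which this constant is zero. Then $\nabla^2\phi=\psi g$ on $M$. So
$g=dt^2+r(t)^2h$ locally, and $h$ is a $\PP$-space by Lemma \ref{warp}, (i). This is
type (ii).
\end{proof}

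\section{Unique continuation and the compact case}
Let $(M^4,g)$ be a connected oriented $\PP$-space, and let $\W$ be the open set where
$|W^+|\neq|W^-|$.

\begin{pro}\label{uc}
Either $\W$ is empty or $\W=M$. In the second case \eqref{q1}--\eqref{q3} hold on all
of $M$, with $\kappa$ constant, $F$ non-degenerate and defined up to sign, and
$u=|\Pf F|^{-1/3}$.
\end{pro}
\begin{proof}
By Theorem \ref{Main1} and Remark \ref{weyl}, equation \eqref{q1} holds on a dense
subset of $\W$. The numbers $\kappa$ and $|F|$ are bounded in terms of $|R|$, so by
continuity it holds on all of $\W$. There $F$ is non-degenerate by \eqref{pont}. As
$\kappa|x|^2$ is the double eigenvalue of $K_x$, both $\kappa$ and $\pm F$ are
smooth. So Proposition \ref{quot} applies on $\W$.

If $\W$ is neither empty nor all of $M$, there is a geodesic $c:[0,1]\to M$ with
$c([0,1))\subset\W$ and $c(1)\notin\W$. On $[0,1)$, equation \eqref{q3} is a linear
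differential equation for $u\circ c$ with bounded coefficients. So $u$ is bounded
and $|\Pf F|$ is bounded away from zero. By \eqref{pont} we get $c(1)\in\W$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
The signature is a multiple of $\int_M(|W^+|^2-|W^-|^2)$, so in either case $\W=M$.
It is enough to show that $u$ is constant. Indeed, \eqref{q2} and \eqref{q3} then give
$\nabla F=0$ and $|Fx|^2=3\varepsilon\kappa|x|^2$, and \eqref{q1} is the Jacobi
operator of a metric of constant holomorphic sectional curvature $4\kappa\neq0$.

Along a unit speed geodesic $u^4|Fx|^2$ is constant, by \eqref{q2}. So \eqref{q3}
takes the form
\begin{equation}\label{erm}
u''+\kappa u=\varepsilon c^2u^{-3},\qquad c^2=\tfrac13u^4|Fx|^2 .
\end{equation}
It follows that $(u^2)'''+4\kappa(u^2)'=0$. If $\kappa\le0$, the bounded solutions of
this equation on $\mathbb{R}$ are constant, and we are done.

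Let $\kappa>0$, and scale the metric so that $\kappa=1$. Let $p$ be a minimum point
of $u$, and multiply $u$ by a constant so that $u(p)=1$. Equation \eqref{q3} at $p$
shows that $\varepsilon=1$. Let $\Pi\subset T_pM$ be an $F$-invariant $2$-plane, let
$x_{\theta}$, $\theta\in\mathbb{R}/2\pi\mathbb{Z}$, be its unit circle, and put
$c=|Fx_{\theta}|/\sqrt3$. Along the geodesic $\exp_p(tx_{\theta})$, equation
\eqref{erm} gives
$$u^2=\cos^2t+c^2\sin^2t .$$
Thus $c\ge1$, because $p$ is a minimum point. The Jacobi field $\partial_{\theta}$
of this family of geodesics is $\pm j(t)y_3$, where $y_3=Fx/|Fx|$ is parallel and
$$j''+(1+3c^2u^{-4})j=0,\qquad j(0)=0,\quad j'(0)=1 .$$
The solution is $j=u^{-1}\sin t\cos t$. Hence $j(\pi/2)=0$ and $j'(\pi/2)=-1/c$.

All these geodesics therefore meet at one point at time $\pi/2$. Their velocities
there form a closed curve $v(\theta)$ of length $2\pi/c$ in the unit sphere, with
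$dv/d\theta=\pm Fv/(c|Fv|)$. This curve is a closed orbit $s\mapsto\exp(sF)v(0)$, say
for $0\le s\le T$. Write $v(0)=v_1+v_2$ along orthogonal $F$-invariant planes, on
which $F$ rotates at rates $f_1,f_2>0$. Then $f_iT\ge2\pi$ whenever $v_i\neq0$, so
the length $T(f_1^2|v_1|^2+f_2^2|v_2|^2)^{1/2}$ is at least $2\pi$. We conclude that
$c=1$.

Since $T_pM$ is an orthogonal sum of two such planes $\Pi$, we have $|Fx|^2=3$ for
every unit vector $x$ at $p$. By \eqref{erm}, $u=1$ along every geodesic issuing from
$p$, and hence on $M$.
\end{proof}

\begin{rema}
Compactness cannot be replaced by completeness. The quotient of
$\mathbb{C}^2\times\mathbb{R}$ by the screw motions
$(z_1,z_2,t)\mapsto(e^{ias}z_1,e^{ibs}z_2,t+s)$, with $ab\neq0$, is a complete
$\PP$-space diffeomorphic to $\mathbb{R}^4$. It has $|W^+|\neq|W^-|$, and it is not
locally homogeneous because the curvature invariant $\Pf F$ is not constant. Note
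also that the proof of Proposition \ref{conv} for type (v) does not use the
dimension. So the quotient of any Riemannian space form by a Killing field is, away
from the zeros of the field, locally a $\PP$-space.
\end{rema}

\end{document}
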